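\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\mE}{\mathbf E}
\newcommand{\mP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The second-order term of the limit shape near the axis\\
for last-passage growth in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the corner growth model in which the weight distributions of the
rows form a stationary ergodic sequence. For an i.i.d.\ sequence the limiting
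time constant is known to satisfy
$\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)$, and Lin conjectured that
the error is $O(\alpha)$. We prove the conjecture for ergodic environments
under a finite third moment, and we identify the coefficient of $\alpha$. It is
the sum of a skewness term and a constant determined by two adjacent columns.
For bounded weights we obtain explicit bounds that hold for every $\alpha$.
Finally we show that the conjecture fails under every weaker moment condition.
\end{abstract}

\section{Introduction}

This paper finds the term of order $\alpha$ in the limit shape $\Psi(\alpha,1)$
of the corner growth model, for general weights whose law changes randomly from
row to row.

The model describes queues in series. Customers $1,2,\dots$ start at server $0$
and pass in order through servers $0,1,2,\dots$. Customer $j$ needs time
$X(i,j)$ at server $i$. The time at which customer $n$ leaves server $k$ is then
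\[
T(k,n)=\max_\pi\sum_{(i,j)\in\pi}X(i,j),
\]
where $\pi$ runs over up-right lattice paths from $(0,1)$ to $(k,n)$, endpoints
included \cite{GW}. We allow weights of either sign. The environment is a random
sequence $\{F_j\}$ of distributions. Given the environment, the weights are
independent and $X(i,j)$ has law $F_j$. The object of study is
$\Psi(x,y)=\lim_n n^{-1}T(\lfloor nx\rfloor,\lfloor ny\rfloor)$.

Formulas for $\Psi$ are available for exponential and geometric weights
\cite{Rost,SK,Emrah}. For general weights there is a universal expansion near
the axis. Let $\mu$ and $\sigma^2$ be the averages of the mean and of the
variance of $F_0$. Then
\begin{equation}\label{first}
\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)\qquad\text{as }\alpha\downarrow0.
\end{equation}
Martin \cite{Martin} proved this when all rows have the same law, and Lin and
Sepp\"al\"ainen \cite{LS} proved it for i.i.d.\ environments. It is the main
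theorem of Lin's dissertation \cite{Lin}. There the error is reduced to
$o(\alpha^{3/5-\e})$ for uniformly bounded weights and to $O(\alpha)$ for
exponential weights. Lin conjectured that $O(\alpha)$ holds in general, and noted
that this was open even in the homogeneous model.

We settle the conjecture. Theorem \ref{main} states that if the environment is
ergodic, the tail assumptions of \cite{Lin} hold, $\sigma>0$, and the weights have
a finite third moment, then
\begin{equation}\label{second}
\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+\Bigl(\frac{\kappa}{2\sigma^2}+\rho\Bigr)\alpha+o(\alpha).
\end{equation}
Here $\kappa$ is the average third central moment of $F_0$, and $\rho$ is defined
from the first two columns alone. No mixing of the environment is needed. In the
homogeneous model $\rho=\mu-EH^2/(2EH)$, where $H$ is the ladder height of the
random walk whose steps are differences of two weights. For weights bounded by
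$M$ in absolute value we also prove that
$|\Psi(\alpha,1)-\mu-2\sigma\sqrt\alpha|\le5M\alpha$ for all $\alpha>0$
(Theorem \ref{bounded}).

The third moment cannot be dropped (Theorem \ref{sharp}). For weights bounded
above, the error in \eqref{first} is $O(\alpha)$ if and only if the third moment
is finite. For nonnegative weights there are counterexamples under every weaker
moment condition. So the conjecture is false under the hypotheses of
\eqref{first} alone.

The proof follows the quantity $E\max_i\{T(i,n)-W_i\}$ as $n$ increases, where
$W$ is an independent random walk with shifted exponential steps. Its growth
rate is the Legendre transform of $\Psi$. We derive an exact formula for the
effect of one row. It consists of an explicit term and a correction, and the
correction matters only when $T(i+1,n)-T(i,n)$ is small at the maximizing $i$.
We show that this gap evolves like the sojourn time in a single critical queue.
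The correction then averages to zero when the shift in the steps of $W$ equals
$\rho$.

\medskip
{\sl Further remarks on the literature.} Universality of fluctuations near the
axis was proved by coupling with Brownian motion in \cite{BS,BM}, and by
Lindeberg replacement in \cite{Suidan}. The exact condition for finiteness of
$\Psi$ with nonnegative i.i.d.\ weights was found in \cite{BSV}. We know of no
earlier $O(\alpha)$ bound outside the solvable models.

Several of our ideas are borrowed. The one-row formula applies the corner-by-corner
proof of the Burke property \cite{BCS} to weights for which that property fails,
and records the errors as in Lindeberg's method. A third cumulant and the ratio
$EH^2/(2EH)$ appear together in Siegmund's corrected diffusion approximation
for a single random walk \cite{Siegmund}. The optional stopping argument in
Lemma \ref{gaps} follows the approach of \cite{DSW}. Near-maximizers of Brownian
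motion are counted in \cite{GVM}; we need a bound of the same order that is
uniform in an added deterministic function.

\medskip
{\sl Organization of the paper.} Section \ref{s:model} states the assumptions.
Section \ref{s:row} contains the one-row formula and the result for bounded
weights. Section \ref{s:univ} proves \eqref{second}, computes $\rho$ in examples,
and treats infinite third moments.

\medskip
{\sl Some frequently used notation.} We write $t^\pm=\max(\pm t,0)$ and
$\nu(g)=\int g\,d\nu$. The letters $c,C$ denote positive constants that may change
from line to line. By Harris' inequality we mean that two nondecreasing functions
of independent real random variables are nonnegatively correlated.

\section{The model and the limiting time constant}\label{s:model}

The environment $\omega=(F_j)_{j\in\mathbb Z}$ has a law $\bP$ that is invariant and
ergodic under the shift $\theta$, where $F_j(\theta\omega)=F_{j+1}(\omega)$. Under
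$P^\omega$ the weights $X(i,j)\sim F_j$, $(i,j)\in\mathbb Z^2$, are independent.
The averaged law is $\mP$. The three expectations are $\bE$, $E^\omega$ and $\mE$.
Let $\mu_j$ and $\sigma_j^2$ be the mean and variance of $F_j$, and put
\[
\bar X(i,j)=X(i,j)-\mu_j,\qquad\mu=\bE\mu_0,\qquad\sigma^2=\bE\sigma_0^2,
\qquad\kappa=\mE\bar X(0,0)^3,
\]
the last when it exists. We always assume
\begin{equation}\label{tails}
M:=\int_0^\infty\esssup_{\bP}P^\omega(|X(0,0)|>t)\,dt<\infty,\qquad
\int_0^\infty\mP(|X(0,0)|>t)^{1/2}\,dt<\infty.
\end{equation}
These are the tail assumptions under which \eqref{first} is proved in
\cite{Lin,LS}. The first gives $E^\omega|X(i,j)|\le M$. The second follows from any
finite moment of order larger than two.

\begin{prop}[{\cite[Prop.~2.1]{LS}, \cite[Section 2.2]{Lin}}]\label{exist}
For $x,y>0$ the limit $\Psi(x,y)$ exists $\mP$-a.s.\ and in $L^1(\mP)$. It is
finite, nonrandom, homogeneous, concave and continuous.
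\end{prop}

The proposition also applies to the weights $|X(i,j)|$. Define
\[
\Psi^*_B(s)=\sup_{0<\beta\le B}\{\Psi(\beta,1)-s\beta\}.
\]

\begin{lem}\label{legendre}
Let $W$ be a random walk with steps of mean $s$, independent of the weights. Then
$n^{-1}\mE\max_{0\le i\le Bn}\{T(i,n)-W_i\}\to\Psi^*_B(s)$.
\end{lem}

\begin{proof}
By the law of large numbers we may replace $W_i$ by $si$. The lower bound follows
by taking $i=\lfloor\beta n\rfloor$. For the upper bound, cut $[0,Bn]$ into $m$
equal intervals and move $i$ to the right end $i'$ of its interval. We have
$T(i,n)\le T(i',n)+\sum_{i<l\le i'}|X(l,n)|$. By the law of large numbers given
$F_n$, the largest of the $m$ interval sums has mean at most $MBn/m+o(n)$. Apply
Proposition \ref{exist} at the $m$ endpoints and let $m\to\infty$.
\end{proof}

\section{Results for a single row and for bounded weights}\label{s:row}

\subsection{Maxima against an exponential walk}

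Fix $\la>0$ and $\delta\in\bR$. Let $Y_1,Y_2,\dots$ be i.i.d.\ exponential with rate
$\la$, independent of everything else. Put $V_m=\delta+Y_m$ and
$W_m=V_1+\dots+V_m$, with $W_0=0$. For $x=(x_0,\dots,x_k)\in\bR^{k+1}$, $k\ge1$, define
\[
Z_m=x_m-W_m,\qquad u(x)=E\max_mZ_m,\qquad
\cN(t)=\cN(x,t)=\{m:Z_m\ge\max_lZ_l-t\}.
\]
Let $I=I(x)$ be the a.s.\ unique maximizer of $Z$. Note that the event
$\{i\in\cN(t)\}$ is increasing in $Y_{i+1},Y_{i+2},\dots$.

\begin{lem}\label{near}
There is an absolute constant $C$ such that the following hold for all $k$ and $x$.

{\rm(a)} $E|\cN(t)|\le C(1+\la t)^2$ for $t\ge0$.

{\rm(b)} For each $i$ and $0\le r\le1/\la$,
\[
\sum_{m\ne i}P\bigl(I\in\{i,m\},\ |Z_i-Z_m|\le r\bigr)\le C\la r\,P\bigl(i\in\cN(2/\la)\bigr).
\]
\end{lem}

\begin{proof}
(a) We may take $\la=1$ and $\delta=0$. Let $N_n(t)$ be the supremum of $E|\cN(t)|$
over sequences of length at most $k+1$ when the $Y_m$ have the gamma density
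$g(y)\propto y^{n-1}e^{-y}$. Splitting the indices into residue classes modulo $d$
gives $N_n(t)\le dN_{dn}(t)$.

Let $n\ge36$ and $s=\sqrt n$. Since $(\log g)'(y)=(n-1)/y-1$,
\[
g(y)\le e^{33}g(y+3s)\quad\text{for }y\le n+7s,\qquad
g(y)\le e^{-3}g(y-s)\quad\text{for }y>n+7s.
\]
Suppose $m\in\cN(s)$. If $Y_{m+1}\le n+7s$, add $3s$ to $Y_{m+1}$. This makes $m$ the
largest element of $\cN(s)$. If $Y_{m+1}>n+7s$, subtract $s$ from it. This leaves
$m$ in $\cN(2s)$. Therefore
\[
P(m\in\cN(s))\le e^{33}P(m=\max\cN(s))+e^{-3}P(m\in\cN(2s)).
\]
Summing over $m$ gives $N_n(\sqrt n)\le e^{33}+4e^{-3}N_{4n}(\sqrt{4n})$. The supremum
of $N_n(\sqrt n)$ over $n\ge36$ is finite, so it is at most $2e^{33}$. Now use
$N_1(t)\le nN_n(\sqrt n)$ with $n=36\vee\lceil t^2\rceil$.

(b) Let $\mathcal T=\{|Z_i-\max_{m\ne i}Z_m|\le r\}$. The events in the sum with
$I=m$ are disjoint subsets of $\mathcal T$. If $I=i$ and $Z_m\ge Z_i-r$, add $r$ to
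$Y_{m+1}$, at the cost of a factor $e^{\la r}\le e$ in the density. Afterwards
$\mathcal T$ holds. If $m<i$, then $m$ is now the largest index other than $i$ with
$Z_m\ge Z_i$. If $m>i$, it is the largest index with $Z_m\ge Z_i-r$. So the sum is
at most $(1+2e)P(\mathcal T)$.

On $\mathcal T$ we have $i\in\cN(r)$, and one of $\max_{m<i}Z_m-Z_i$ and
$\max_{m>i}Z_m-Z_i$ lies in $[-r,r]$. Consider the first case and condition on all
variables but $Y_i$. Then $Y_i$ is confined to a set of diameter at most $2r$. If
$y$ is its least point, this set has probability at most $2\la re^{-\la y}$. On the
other hand $i\in\cN(2/\la)$ whenever $Y_i\in[y,y+1/\la]$, which has probability
$(1-e^{-1})e^{-\la y}$. The second case is the same with $Y_{i+1}$.
\end{proof}

\subsection{Adding one row}

Let $X_0,X_1,\dots$ be i.i.d.\ with law $F$. Adding a row with these weights turns
$x$ into $x'$, where
\[
\xi_0=x_0,\qquad\xi_i=x_i\vee x'_{i-1},\qquad x'_i=\xi_i+X_i.
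\]
This is the map that takes $T(\cdot,n)$ to $T(\cdot,n+1)$. Let $X,X'$ be independent
with law $F$, and let $\Lambda_F(\la)=\log Ee^{\la X}$. For $0\le i<k$ put
\begin{gather*}
L_i=\max_{m<i}(x'_m-W_m+W_i),\qquad R_i=\max_{m>i}(x_m-W_m+W_{i+1}),\\
p_i(z,w)=P(L_i\le\xi_i+w,\ R_i\le\xi_i+w+z),
\end{gather*}
with $L_0=-\infty$. Finally put
\[
h_F(z,w)=P(X'\ge\delta-z,\ X+z^->w)-P(X'\ge\delta-z,\ X'>w).
\]

\begin{lem}\label{identity}
If $F$ is supported in $[a,b]$, then
\[
Eu(x')-u(x)=\Lambda_F'(\la)+\la e^{\la\delta-\Lambda_F(\la)}\sum_{i<k}
\iint e^{-\la z}h_F(z,w)p_i(z,w)\,dz\,dw-\partial,
\]
where $0\le\partial\le(b-a)P(\xi_k+b-W_k\ge x_0')$.
\end{lem}

\begin{proof}
Let $U$ be independent with law $e^{\la t-\Lambda_F(\la)}F(dt)$, and define
\[
\mathcal H_i=E\max\Bigl\{\max_{m<i}(x'_m-W_m),\ U+\xi_i-W_i,\ U+\max_{m>i}(x_m-W_m)\Bigr\}.
\]
Then $\mathcal H_0=u(x)+\Lambda'_F(\la)$. Replacing $U$ by $X_k$ in $\mathcal H_k$ gives
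$Eu(x')$. Since $U$ dominates $X_k$ stochastically, $\partial=\mathcal H_k-Eu(x')$
satisfies the stated bounds.

Let $i<k$ and $G_i(z,w)=E\max\{L_i,\xi_i+w,R_i-z\}$. The triple $(L_i,\xi_i,R_i)$ is
independent of $(X_i,U,V_{i+1})$. With $z=V_{i+1}-U$, the relation
$\xi_{i+1}=x_{i+1}\vee(\xi_i+X_i)$ gives
\[
\mathcal H_{i+1}-\mathcal H_i=E\bigl[G_i(z,X_i+z^-)-G_i(z,U)\bigr].
\]
The pair $(U,z)$ has law
$\la e^{\la\delta-\Lambda_F(\la)}e^{-\la z}\one\{t\ge\delta-z\}F(dt)\,dz$. Write the
difference of the two values of $G_i$ as an integral of $\partial_wG_i=p_i$, and sum
over $i$.
\end{proof}

Let $Q_F(q,\cdot)$ be the law of $q'=(q-X)^++X'$. This is the transition kernel of
the gap between the first two columns. Put
\[
f_\delta(q)=\tfrac12\bigl((q-\delta)^+\bigr)^2,\qquad
\Theta_F=Q_Ff_\delta-f_\delta-\operatorname{Var}X,\qquad D=X'-X.
\]

\begin{lem}\label{kernel}
Let $F$ be supported in $[a,b]$.

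{\rm(a)} If $\delta\ge b$ then $h_F\le0$. If $\delta\le2a-b$ then $h_F\ge0$.

{\rm(b)} $|h_F(z,w)|\le P(|z|\vee|w|\le|\delta|+|X|+|X'|)$.

{\rm(c)} $\iint_{w+z\ge q}h_F=\Theta_F(q)$ and
$\iint_{w+z\ge q}h_F^-\le E[D^2;|D|\ge q-\delta]$.
\end{lem}

\begin{proof}
Dropping $z^-$ from the definition of $h_F$ leaves minus a covariance. Thus
\begin{equation}\label{cov}
h_F(z,w)\ge-P(X<\delta-z\le X',\ X\le w<X'),
\end{equation}
with equality for $z\ge0$. If $\delta\ge b$, then $h_F=0$ for $z<0$, so $h_F\le0$.
Suppose $\delta\le2a-b$. For $z\ge a-b$ the right side of \eqref{cov} vanishes, and
for $z<a-b$ we have $X+z^-\ge X'$. This proves (a).

For $z\ge0$, part (b) follows from the equality in \eqref{cov}. For $z<0$, note that
$|h_F|$ is at most the probability that $|z|\le X'-\delta$ and that $w$ lies between
$X'$ and $X+|z|$.

The inequality in (c) is obtained by integrating \eqref{cov}. For the equality,
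integrate in $w$ first. By (b) we may restrict to $z\le N$ with $N$ large. Using
$t^+=t+(-t)^+$, we get the expectation of
\begin{align*}
&\int_{\delta-X'}^N\bigl[(X+z^+-q)^+-(X'+z-q)^+\bigr]dz\\
&\qquad=\int_{\delta-X'}^N\bigl[X-X'+((q-X)^+-z)^+-(q-X'-z)^+\bigr]dz\\
&\qquad=(X-X')(N-\delta+X')+f_\delta(q')-f_\delta(q).
\end{align*}
The first term has mean $-\operatorname{Var}X$.
\end{proof}

\subsection{Bounded weights}

\begin{thm}\label{bounded}
Let the environment be ergodic and let all weights lie in $[a,b]$, where $a<b$. Put
$\Upsilon(\alpha)=\inf_{\la>0}\{\bE\Lambda_{F_0}'(\la)+\alpha/\la\}$. For every
$\alpha>0$,
\begin{gather}
(2a-b)\alpha\le\Psi(\alpha,1)-\Upsilon(\alpha)\le b\alpha,\label{sandwich}\\
(3a-2b)\alpha\le\Psi(\alpha,1)-\mu-2\sigma\sqrt\alpha\le(2b-a)\alpha.\label{explicit}
\end{gather}
\end{thm}

\begin{proof}
Take $\delta=b$. Lemmas \ref{identity} and \ref{kernel}(a) give
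\[
\mE T(k,n)-k(b+1/\la)\le\mE u(T(\cdot,n))\le b+(n-1)\bE\Lambda'_{F_0}(\la).
\]
With $k=\lfloor\alpha n\rfloor$ this gives the upper bound in \eqref{sandwich}.

For the lower bound take $\delta=2a-b$, and let $s$ be a supergradient of
$\Psi(\cdot,1)$ at $\alpha$. Since $\Psi(\beta,1)-a\beta$ is nondecreasing,
$s\ge a>\delta$. Fix $s'>s$ and define $\la$ by $\delta+1/\la=s'$. Choose $B$ so large
that $\Psi(B,1)-s'B<a$, and let $k=\lfloor Bn\rfloor$. In each of the first $n$ rows,
the event in the bound for $\partial$ implies $T(k,n)-W_k\ge(n+1)a-b$. This has
probability tending to $0$. Lemmas \ref{identity}, \ref{kernel}(a) and \ref{legendre}
now give
\[
\bE\Lambda'_{F_0}(\la)\le\Psi_B^*(s')\le\Psi(\alpha,1)-s\alpha.
\]
Hence $\Psi(\alpha,1)\ge\Upsilon(\alpha)+\delta\alpha-(s'-s)\alpha$. Let $s'\downarrow s$.

Put $L=b-a$. From $|\Lambda_F'''|\le L\Lambda_F''$ we get
\[
\sigma^2t_-\le\bE\Lambda'_{F_0}(\la)-\mu\le\sigma^2t_+,\qquad
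t_-=\frac{1-e^{-L\la}}L,\quad t_+=\frac{e^{L\la}-1}L.
\]
Also $1/t_--L\le1/\la\le1/t_++L$, and $t_+$ ranges over $(0,\infty)$. Therefore
$|\Upsilon(\alpha)-\mu-2\sigma\sqrt\alpha|\le L\alpha$, and \eqref{explicit} follows.
\end{proof}

\section{Universality results}\label{s:univ}

\subsection{The second-order term near the $y$-axis}

Let $\Delta_n=T(1,n)-T(0,n)$. Then $\Delta_1=X(1,1)$ and
$\Delta_n=(\Delta_{n-1}-X(0,n))^++X(1,n)$. In queueing terms $\Delta_n$ is the time
that customer $n$ spends at server $1$.

\begin{thm}\label{main}
Let the environment be ergodic and satisfy \eqref{tails}. Assume
$\mE|X(0,0)|^3<\infty$ and $\sigma>0$. Then the limit
\begin{equation}\label{rho}
\rho=\lim_{n\to\infty}\frac{E^\omega[(\Delta_n^+)^2]-2\sum_{j=1}^n\sigma_j^2}{2E^\omega[\Delta_n^+]}
\end{equation}
exists $\bP$-a.s.\ and is finite and nonrandom. As $\alpha\downarrow0$,
\[
\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+\Bigl(\frac\kappa{2\sigma^2}+\rho\Bigr)\alpha+o(\alpha).
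\]
\end{thm}

The case $\sigma=0$ is elementary: each row is constant, and
$\Psi(\alpha,1)=\mu+\alpha\esssup\mu_0$.

\subsection{Proof of Theorem \ref{main}}

Fix $\delta\in\bR$ and $\e\in(0,1/100]$, and put
\[
c_0=M+|\delta|+2,\qquad K=\e/\la.
\]
We always take $\la$ so small that $K\ge2c_0$. Constants $C$ may depend on $\delta$
and $\bP$. Only those written $C_\e$ may depend on $\e$.

For $x\in\bR^{k+1}$ let $q_i=x_{i+1}-x_i$, and define
\begin{align*}
\eta_x(t,r)&=\sum_{i<k}\one\{q_i\le r\}P(i\in\cN(x,t)),\\
\nu_x(A)&=\frac1{\e\la}P\bigl(I<k,\ q_I\in A,\ V_{I+1}\in[3K,4K]\bigr).
\end{align*}
The event $\{I=i\}$ is increasing in $Y_{i+1}$, and $P(V_1\le4K)\le5\e$. Harris'
inequality gives
\begin{equation}\label{numass}
\nu_x(-\infty,r]\le5\la^{-1}\eta_x(0,r)\le5\la^{-1}.
\end{equation}

Let $F$ be a law with mean $\mu_F$, with $E|X|\le M$ and with $E|X|^3<\infty$. Let
$\hat F$ be $F$ conditioned on $[-K,K]$, so that $\hat F\le2F$. With
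$\bar\zeta=|X-\mu_F|+|X'-\mu_F|$ and $r\ge1$, put
\begin{gather*}
\tau_F=E[|X|^3;|X|>K],\qquad\Gamma_F(q)=E[\bar\zeta^2;\bar\zeta\ge q-c_0],\\
e_r(x,F)=\sum_{d\ge1}2^{-d}E\bigl[S_d^3\,\eta_x(2d/\la,S_d)\bigr],\qquad
S_d=2r+2\sum_{m=0}^{d+3}(|\delta|+|X_m|).
\end{gather*}
Write $\|\cdot\|_r$ for the total variation norm on $(-\infty,r]$. The first lemma
expresses the effect of one row through $\nu_x$, and shows that $\nu_x$ evolves
approximately by $Q_F$.

\begin{lem}\label{onerow}
Let $\partial$ be the boundary term of Lemma \ref{identity} for $\hat F$. Then
\begin{multline}\label{drift}
\bigl|Eu(x')-u(x)+\partial-\Lambda'_{\hat F}(\la)-\la^2\nu_x(\Theta_F)\bigr|\\
\le C\e\la^2\nu_x(\Theta_F+8\Gamma_F)+C_\e\la^2\bigl(e_1(x,F)+\tau_F\bigr).
\end{multline}
For $1\le r\le K$,
\begin{equation}\label{evolve}
\|E\nu_{x'}-\nu_xQ_F\|_r\le C_\e\bigl(e_r(x,F)+\tau_F\bigr).
\end{equation}
\end{lem}

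\begin{proof}
\textbf{Step 1:} truncation. Let $\hat X_i$ be i.i.d.\ with law $\hat F$. Obtain $X_i$
by replacing $\hat X_i$, independently with probability $P(|X|>K)$, by a sample from
$F$ conditioned on $|X|>K$. The variables $J_i=2|X_i|\one\{|X_i|>K\}$ are independent
of the sequence $\hat X$, and $|X_i-\hat X_i|\le J_i$. Let $\hat x'$ be the update of $x$
by $\hat X$. Put
\[
U_i=\sup_{m\ge i}\sum_{i<l\le m}(2K+J_l-Y_l),\qquad
\mathcal K=\{i:J_i>0,\ i\in\cN(\hat x',J_i+U_i)\}.
\]
The variable $U_i$ is the stationary waiting time of an M/G/1 queue with load
$\la E(2K+J_0)\le1/2$. The Pollaczek--Khinchine formula \cite[Ch.~VIII]{Asmussen}
and the Cauchy--Schwarz inequality give $EU_i^2\le2\la E(2K+J_0)^3$.

Give an interval $[l,m]$ the value $x_l+X_l+\dots+X_m-W_m$. The largest value is
$S=\max_m(x'_m-W_m)$. Define $\hat S$ likewise from $\hat X$. Suppose an interval
contains $i$, uses the weights $\hat X$ before $i$, and uses weights at most $\hat X+J$
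from $i$ on. Then its value is at most $\hat x_i'-W_i+J_i+U_i$. If $J_i>0$ and
$i\notin\mathcal K$, this is less than $\hat S$. Adding the $J_i$ to $\hat X$ one at a
time from right to left, we obtain $S-\hat S\le\sum_{i\in\mathcal K}J_i$. An optimal
interval for $\hat X$ gives the same bound for $\hat S-S$. Moreover, if $\mathcal K$ is
empty and $J_{I(\hat x')+1}=0$, then $x'$ and $\hat x'$ have the same maximizer and the
same gap to its right.

Condition on $\hat X$ and split according to the dyadic size of $1+\la(J_i+U_i)$. Since
$U_i$ is nonincreasing in $Y_{i+1},Y_{i+2},\dots$, Harris' inequality and Lemma
\ref{near}(a) give
\[
E\sum_{i\in\mathcal K}J_i\le CE\bigl[J_0(1+\la J_0+\la U_0)^2\bigr]\le C_\e\la^2\tau_F.
\]
Here we used that $J_0$ is independent of $U_0$, that $\la EJ_0\le1$, and that
$EJ_0\le2K^{-2}\tau_F$. Dividing by $2K$ gives
$P(\mathcal K\ne\emptyset)\le C_\e\la^3\tau_F$, and $P(J_0>0)$ obeys the same bound.

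Next, $\Theta_F(q)$ is the mean of $f_\delta(q')-f_\delta(q)-f_\delta'(q)D-D^2/2$. This
variable is at most $C(|\delta|+|X|+|X'|)^2$ in absolute value, uniformly in $q$.
Hence $\sup_q|\Theta_F-\Theta_{\hat F}|\le CK^{-1}\tau_F$.

By these bounds and \eqref{numass}, it suffices to prove the lemma with the row
weights, $\Theta_F$ and $Q_F$ taken from $\hat F$. We do so and write $X_i$ for
$\hat X_i$. Since $|\hat X|$ is stochastically smaller than $|X|$, the bounds below
remain valid in terms of $e_r(x,F)$.

\textbf{Step 2:} the maximizer rarely moves. Put
$y_m=\max_{l\le m}(x_l+|X_l|+\dots+|X_m|)$. Each of $x_m,\xi_m,x'_m$ lies in
$[x_m-|X_m|,y_m]$. Call $m$ \emph{pushed} if $y_m>x_m+|X_m|$. If $m$ is not pushed,
then $\xi_m=x_m$. For $0\le s\le3K$ define two counts.
\begin{itemize}
\item $N_1$ is the number of pushed $m$ with $y_m-W_m\ge Z_I-|X_I|-s$.
\item $N_2$ is the number of ordered pairs $i\ne m$ with $i<k$, $I\in\{i,m\}$,
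$|Z_i-Z_m|\le s+|X_i|+|X_m|$ and $q_i\le2s+|X_i|+|X_{i+1}|$.
\end{itemize}
With $\Sigma_d=2s+2\sum_{m=0}^{d+1}(|\delta|+|X_m|)\le18dK$, we claim that
\begin{equation}\label{counts}
E(N_1+N_2)\le C\la\sum_{d\ge1}2^{-d}E\bigl[\Sigma_d\,\eta_x(2d/\la,\Sigma_d)\bigr].
\end{equation}
For $N_2$ this is Lemma \ref{near}(b), with the term $d=1$. If $m$ is counted by $N_1$,
let $l=m-d<m$ attain the maximum in $y_m$. Then $q_l\le|X_l|$ and
\[
(Z_I-Z_l)+Y_{l+1}+\dots+Y_{l+d}\le s+|X_I|+\sum_{j=l}^{l+d}(|\delta|+|X_j|).
\]
Given $Y$, the right side is stochastically smaller than $\Sigma_d$. By Harris'
inequality,
\[
EN_1\le\sum_{d\ge1}E\bigl[\eta_x(\Sigma_d,\Sigma_d)(\la\Sigma_d)^d/d!\bigr].
\]
Since $(\la\Sigma_d)^{d-1}/d!\le(18\e d)^{d-1}/d!\le C2^{-d}$, the claim follows.

\textbf{Step 3:} proof of \eqref{drift}. By Lemma \ref{kernel}(b) we need only
consider $s=|z|\vee|w|\le3K$. Let
\[
x^{i,w}=(x'_0,\dots,x'_{i-1},\xi_i+w,x_{i+1},\dots,x_k),\qquad
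\mathcal B_i=\{I(x^{i,w})=i,\ x_{i+1}-\xi_i\le w+z\}.
\]
Put $b_i(t)=P(x_m-W_m+W_{i+1}\le t\text{ for all }m>i+1)$. Conditioning on all
variables but $Y_{i+2}$ shows that $b_i(t)\le b_i(t+v)\le e^{\la v}b_i(t)$ for $v\ge0$.
For $v\ge z\vee\delta$,
\[
P(\mathcal B_i\mid V_{i+1}=v)=E\bigl[b_i(\xi_i+w+v);\ L_i\le\xi_i+w,\ x_{i+1}\le\xi_i+w+z\bigr].
\]
With $z$ in place of $v$, the right side is $p_i(z,w)$. Consequently
\begin{equation}\label{window}
\la e^{\la\delta-\Lambda_{\hat F}(\la)-\la z}p_i(z,w)
=(1+O(\e))\frac\la\e P\bigl(\mathcal B_i,\ V_{i+1}\in[3K,4K]\bigr).
\end{equation}

We compare $\mathcal B_i$ with $\mathcal B_i^0=\{I=i,\ q_i\le w+z\}$. Suppose exactly one
of them occurs.
\begin{itemize}
\item If $i$ is pushed, then it is counted by $N_1$.
\item If $i$ is not pushed and $\mathcal B_i$ occurs, then $I\ne i$ and the pair $(i,I)$
is counted by $N_2$.
\item If $i$ is not pushed and $\mathcal B_i^0$ occurs, then $i=I$ and
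$m=I(x^{i,w})\ne i$. Either $m$ is counted by $N_1$, or $(i,m)$ is counted by $N_2$.
\end{itemize}
So there are at most $2N_1+N_2$ such indices $i$. The sum over $i$ of \eqref{window} is
therefore
\[
(1+O(\e))\la^2\nu_x(-\infty,w+z]+O\bigl(\la\e^{-1}E(N_1+N_2)\bigr).
\]
Integrate this against $h_{\hat F}$ and use Lemma \ref{identity}. By Lemma
\ref{kernel}(c) the main term gives $\la^2\nu_x(\Theta_{\hat F})$, and
$\iint_{w+z\ge q}|h_{\hat F}|\le\Theta_{\hat F}(q)+8\Gamma_F(q)$. By Lemma \ref{kernel}(b)
and \eqref{counts}, the last term contributes at most $C_\e\la^2e_1(x,F)$.

\textbf{Step 4:} proof of \eqref{evolve}. Take $s=r$, put $I'=I(x')$, and let
$\tilde q_i=(q_i-X_i)^++X_{i+1}$. Since $I$ is independent of the row, $\nu_xQ_{\hat F}$
is obtained from the definition of $\nu_x$ by replacing $q_I$ with $\tilde q_I$. If $i$
is not pushed, then $x'_{i+1}-x'_i=\tilde q_i$.

Suppose $N_1=0$. Then neither $I$ nor $I'$ is pushed. If in addition $I\ne I'$, then
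$|Z_I-Z_{I'}|\le|X_I|+|X_{I'}|$. In that case $\tilde q_i\le r$ for some $i\in\{I,I'\}$
forces $N_2\ge1$. The left side of \eqref{evolve} is thus at most
$2(\e\la)^{-1}E(N_1+N_2)$, and \eqref{counts} finishes the proof.
\end{proof}

Next we bound the chance of a small gap for actual passage times. Let $x^n_i$,
$0\le i\le k$, be the last-passage time from $(0,1-n)$ to $(i,0)$. Under $\mP$ the vector
$x^n$ has the law of $T(\cdot,n)$. Put $v_\ell=\sigma_0^2+\dots+\sigma_{1-\ell}^2$.

\begin{lem}\label{gaps}
{\rm(a)} For a.e.\ $\omega$ and all $A,r>0$,
\[
\lim_{\la\to0}\limsup_{n\to\infty}\sup_kE^\omega\eta_{x^n}(A/\la,r)=0.
\]
{\rm(b)} There is a random variable $r_\omega\in[c_0,\infty)$, not depending on $\la$,
with $\bE[\sigma_1^2r_\omega]<\infty$, such that
\[
E^\omega\eta_{x^n}(0,r)\le C\la r\qquad\text{whenever }r\ge r_\omega\text{ and }v_n\ge\la^{-2}.
\]
\end{lem}

\begin{proof}
\textbf{Step 1:} the scale $r_\omega$. Put $\beta_j=E^\omega|\bar X(0,j)|^{5/2}$ and
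$B_\ell=\beta_0+\dots+\beta_{1-\ell}$. Let $r_\omega$ be the least $r\ge c_0$ such that
\begin{equation}\label{scale}
B_\ell\le\sqrt r\,(r^2+v_\ell)\qquad\text{for all }\ell\ge1.
\end{equation}
Let $m^*=\sup_{\ell\ge0}(\beta_1+B_\ell)/(\sigma_1^2+v_\ell)$, with $0/0=0$. It is a.s.\
finite by the ergodic theorem, and $r_\omega\le c_0+\sigma_1+(m^*)^2$.

The maximal ergodic theorem for $\beta_1-t\sigma_1^2$ gives
$t\,\bE[\sigma_1^2;m^*>t]\le\bE[\beta_1;m^*>t]$. Integrating over $0<t<L$ yields
$\bE[\sigma_1^2(m^*\wedge L)^2]\le2\bE[\beta_1(m^*\wedge L)]$. Now
$\beta_1^2\le\sigma_1^2E^\omega|\bar X(0,1)|^3$, so the Cauchy--Schwarz inequality gives
$\bE[\sigma_1^2(m^*)^2]\le4\mE|\bar X(0,0)|^3$. Hence $\bE[\sigma_1^2r_\omega]<\infty$.

From now on fix $\omega$ and $r\ge r_\omega$, and write $P,E$ for $P^\omega,E^\omega$. The
letters $R,R'$ range over $r,2r,4r,\dots$. Let $\ell(R)=\min\{\ell:v_\ell\ge R^2\}$, with
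the convention $\ell(r/2)=0$. The row $j=1-\ell(R)$ has $\sigma_j\le4R$. Indeed, if
$\sigma_j^2\ge2R^2$, then \eqref{scale} gives
$\sigma_j^{5/2}\le\beta_j\le2\sqrt r\sigma_j^2$. Therefore
\begin{equation}\label{blocks}
R^2\le v_{\ell(R)}\le17R^2,\qquad B_{\ell(R)}\le18\sqrt r\,R^2.
\end{equation}

\textbf{Step 2:} a random walk estimate. Define
\begin{gather*}
G_i(m)=\sum_{j=0}^{m-1}\bar X(i,-j),\qquad D_i(m)=G_{i+1}(m)-G_i(m-1),\\
\cA_{i,R}=\{D_i(m)\le2r\text{ for }1\le m\le\ell(R)\},\qquad
\Xi_{i,R}=r+\sum_{l=i-1}^{i+1}\max_{m\le\ell(R)}|G_l(m)|.
\end{gather*}
Their laws do not depend on $i$, and we omit $i$ when it plays no role. The event
$\cA_{r/2}$ is the whole space. Doob's inequality gives $E\Xi_R^2\le CR^2$. We claim that
\begin{equation}\label{persist}
P(\cA_R)\le Cr/R,\qquad E[\Xi_R^2;\cA_{R/2}]\le CrR.
\end{equation}

The walk $D(m)$ has independent centered increments $d_m$. Let $\ell=\ell(R)$ and
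$\tau=\min\{m:D(m)>2r\}$. By \eqref{blocks} and Rosenthal's inequality,
$ED(\ell)^2\ge R^2$ and $E|D(\ell)|^{5/2}\le CR^{5/2}$. H\"older's inequality then gives
$ED(\ell)^-\ge cR$. By Harris' inequality and optional stopping,
\[
cR\,P(\cA_R)\le E[2r-D(\ell);\tau>\ell]\le2r+E[d_\tau;\tau\le\ell].
\]
The part of the last expectation with $\ell(R'/2)<\tau\le\ell(R')$ is at most
\[
P(\cA_{R'/2})\Bigl(\sum_{m\le\ell(R')}E|d_m|^{5/2}\Bigr)^{2/5}
\le CP(\cA_{R'/2})\,r^{1/5}R'^{4/5}.
\]
So $a_R=RP(\cA_R)/r$ satisfies $a_R\le C+C\sum_{R'<R}(r/R')^{1/5}a_{R'}$. The discrete
Gronwall inequality gives $a_R\le C$, which is the first claim.

For the second, bound $\Xi_R-r$ by the sum over $R'\le R$ of the oscillations of the
three walks $G_l$ on $[\ell(R'/2),\ell(R')]$. The term with index $R'$ has $L^2$ norm at
most $CR'$ and is independent of $\cA_{R'/2}\supset\cA_{R/2}$. Hence
$\|\Xi_R\one_{\cA_{R/2}}\|_2\le r+C\sum_{R'\le R}\sqrt{rR'}\le C\sqrt{rR}$.

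\textbf{Step 3:} a recursion. Let $x=x^n$ and suppose $\ell(R)\le n$. Choose a maximizing
path to $(i,0)$, and let $\mathcal G_{i,R}$ be the event that it contains $(i,1-\ell(R))$.

If the path contains $(i,1-m)$, we can divert it to column $i+1$ in that row. This shows
that $q_i\ge D_i(m)-M$. Thus
\begin{equation}\label{stay}
\mathcal G_{i,R}\cap\{q_i\le r\}\subset\cA_{i,R}.
\end{equation}
Off $\mathcal G_{i,R}$, the path enters column $i$ from column $i-1$ in a row $1-m$ with
$m<\ell(R)$. Continuing it in column $i-1$ instead shows that
$q_{i-1}\le D_{i-1}(m)+M\le\Xi_{i,R}$. If also $i\in\cN(x,t+r)$, then the identity
$Z_{i-1}-Z_i=V_i-q_{i-1}$ gives
\begin{equation}\label{jump}
q_{i-1}\le\Xi_{i,R},\qquad Y_i\le t+3\Xi_{i,R},\qquad i-1\in\cN(x,t+3\Xi_{i,R}).
\end{equation}

Resample the weights in the block formed by the columns $i-1,i,i+1$ and the rows
$1-\ell(R),\dots,0$. Let $\tilde x$ and $\tilde\Xi$ be the resulting versions of $x$ and
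$\Xi_{i,R}$. The vector $\tilde x$ has the law of $x$ and is independent of the original
weights of the block. A path meets each column in an interval, so
$\|x-\tilde x\|_\infty\le2(\Xi_{i,R}+\tilde\Xi)$. For a large constant $B$, the event
$\{\tilde\Xi\le BR\}$ is independent of the original configuration and has probability at
least $p_B=1-C/B^2$. Take $B$ so large that $p_B\ge1/2$, and put
\[
\Xi_R^*=8(\Xi_R+BR),\qquad\Phi_t(r)=E\eta_x(t+r,r).
\]
Let $\mathcal E_i$ be translates of one event $\mathcal E$ determined by the weights of the
block. Intersect with $\{\tilde\Xi\le BR\}$, pass from $x$ to $\tilde x$, and condition on
the original block. Lemma \ref{near}(a) gives
\begin{equation}\label{rec1}
\sum_{i<k}P\bigl(\mathcal E_i,\ i\in\cN(x,t+r)\bigr)\le CE\bigl[(1+\la t+\la\Xi_R^*)^2;\mathcal E\bigr].
\end{equation}
Similarly, \eqref{jump} implies $\tilde q_{i-1}\le\Xi^*_{i,R}$, $Y_i\le t+\Xi^*_{i,R}$ and
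$i-1\in\cN(\tilde x,t+\Xi^*_{i,R})$, where $\tilde q_{i-1}=\tilde x_i-\tilde x_{i-1}$. Harris'
inequality in $Y_i$ gives
\begin{equation}\label{rec2}
\sum_{i<k}P\bigl(\mathcal E_i\setminus\mathcal G_{i,R},\ i\in\cN(x,t+r)\bigr)
\le p_B^{-1}E\bigl[(1-e^{-\la(t+\Xi^*_R)})\Phi_t(\Xi_R^*);\mathcal E\bigr].
\end{equation}

\textbf{Step 4:} proof of (a). Take $t=A/\la$ and let
\[
\phi=\sup_{r\ge r_\omega}\limsup_{\la\to0}\limsup_{n\to\infty}\sup_k\Phi_t(r).
\]
By Lemma \ref{near}(a), $\Phi_t(r)\le C(1+A+\la r)^2$, so $\phi$ is finite. Split
$\Phi_t(r)$ according to whether $\mathcal G_{i,R}$ occurs. Use \eqref{stay}, \eqref{rec1}
and \eqref{persist} on the first part, and \eqref{rec2} with $\mathcal E$ the whole space on
the second. Fatou's lemma, with the domination just noted, gives
\[
\limsup_{\la\to0}\limsup_{n\to\infty}\sup_k\Phi_t(r)\le C(1+A)^2r/R+p_B^{-1}(1-e^{-A})\phi.
\]
Let $R\to\infty$, take the supremum over $r$, and let $B\to\infty$. We get
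$\phi\le(1-e^{-A})\phi$, so $\phi=0$.

\textbf{Step 5:} proof of (b). Take $t=0$, fix $B$, and let
$\Phi^*=\sup_{r\ge r_\omega}\Phi_0(r)/(\la r(1+\la r))$. It is finite by Lemma
\ref{near}(a). Let $\e_1\in(0,1/2)$. If $\la r\ge\e_1$, the same lemma bounds the ratio by
$C/\e_1$.

Otherwise choose $R_*\in[\e_1/\la,2\e_1/\la)$ among the scales $R$. Then $\ell(R_*)\le n$.
Split $\Phi_0(r)$ according to the least $R\le R_*$ for which $\mathcal G_{i,R}$ fails. By
\eqref{stay}, $\cA_{i,R/2}$ holds in that case, and $\cA_{i,R_*}$ holds if there is no such
$R$. Now \eqref{rec2}, \eqref{rec1} and \eqref{persist} give
\begin{align*}
\Phi_0(r)&\le C\Phi^*\sum_{R\le R_*}E\bigl[(\la\Xi_R^*)^2;\cA_{R/2}\bigr]
+CE\bigl[(1+\la\Xi^*_{R_*})^2;\cA_{R_*}\bigr]\\
&\le C\la r\,(\e_1\Phi^*+1/\e_1).
\end{align*}
Hence $\Phi^*\le C\e_1\Phi^*+C/\e_1$, and a small choice of $\e_1$ gives $\Phi^*\le C$.
Since $E\eta_x(0,r)\le\Phi_0(r)\wedge1$, part (b) follows.
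\end{proof}

We now average over the rows. Take $k=N$, and abbreviate $Q_\omega=Q_{F_1}$,
$\Theta=\Theta_{F_1}$ and $\Gamma=\Gamma_{F_1}$. Define
\[
\bar\nu_\omega=\frac1N\sum_{n=1}^{N-1}\one\{v_n\ge\la^{-2}\}E^\omega\nu_{x^n}.
\]
By \eqref{numass} and Lemma \ref{gaps}(b),
\begin{equation}\label{growth}
\bar\nu_\omega(-\infty,r]\le C(r+r_\omega)\quad\text{for }r\ge0,\qquad
\bE\bar\nu_\omega(\Gamma)\le C\mE\bigl[\bar\zeta^2(\bar\zeta+r_\omega)\bigr]\le C.
\end{equation}

Fix two $C^2$ functions $f$ and $\varphi$ that vanish on $(-\infty,M]$, with $\varphi$ convex,
such that $f=f_\delta$ and $\varphi(q)=q-M-1$ on $[c_0,\infty)$. Put
\[
\widetilde\Theta=Q_\omega f-f-\sigma_1^2,\qquad g=Q_\omega\varphi-\varphi.
\]
Since $q'=\max(q+D,X')$, Jensen's inequality gives $g\ge0$. Also
\[
\widetilde\Theta(q)=E\bigl[f(q+D)-f(q)-f'(q)D-D^2/2\bigr]+E\bigl[f(X')-f(q+D);X>q\bigr].
\]
The first integrand is $O(D^2)$ and vanishes if $|D|\le q-c_0$. On $\{X>q\}$ we have
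$\bar\zeta\ge q-M$ and $q+D<X'$, so the second integrand is
$O(((X'-M)^+)^2)=O(\bar\zeta^2)$. The same argument applies to $\varphi$. Hence
\begin{equation}\label{dominate}
|\widetilde\Theta|+g\le C\Gamma.
\end{equation}
Finally put
\[
\mathcal R(s)=s^2\bigl(\Psi_1^*(s)-\mu-\sigma^2/s\bigr)-\kappa/2.
\]
In the next lemma, $o(1)$ denotes a term that tends to $0$ when first $N\to\infty$ (in the
sense of the upper limit of its absolute value) and then $\la\to0$.

\begin{lem}\label{average}
For every $r\ge1$,
\begin{gather}
\bE\|\bar\nu_{\theta\omega}-\bar\nu_\omega Q_\omega\|_r=o(1),\label{almostinv}\\
\bigl|\mathcal R(\delta+1/\la)-\sigma^2\delta-\bE\bar\nu_\omega(\widetilde\Theta)\bigr|\le C\e+o(1).\label{expansion}
\end{gather}
\end{lem}

\begin{proof}
Apply Lemma \ref{onerow} with $x=x^n$ and $F=F_1$, and average over $1\le n<N$. The vector
$(x^n)'$ has the same law under $P^\omega$ as $x^{n+1}$ has under $P^{\theta\omega}$. Dominated
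convergence gives $\bE\tau_{F_1}=o(1)$. By Lemma \ref{gaps}(a) and the bound
$\eta_x(2d/\la,\cdot)\le Cd^2$, it also shows that the average of $\mE e_r(x^n,F_1)$ is $o(1)$.

The terms with $v_n<\la^{-2}$ are negligible as $N\to\infty$. Indeed their number is a.s.\
finite, each has mass at most $5/\la$, and $\sup_q(|\Theta|+\Gamma)$ is integrable. So
\eqref{almostinv} follows from \eqref{evolve}. Apply \eqref{almostinv} to the bounded function
$f-f_\delta$, which vanishes on $[c_0,\infty)$. By stationarity this gives
$\bE\bar\nu_\omega(\Theta)=\bE\bar\nu_\omega(\widetilde\Theta)+o(1)$.

In \eqref{drift} the differences of $u$ telescope. For small $\la$ we have $\delta+1/\la>M$, so
$\mE u(x^1)=o(N)$. By Lemma \ref{legendre} the average of the differences tends to
$\Psi_1^*(\delta+1/\la)$.

Let $T^{\rm abs}$ be the passage time for the weights $|X|$ from $(0,1-N)$ to $(N,1)$. The event
in the bound for $\partial$ implies $W_N\le2T^{\rm abs}+(N+2)K$. By Proposition \ref{exist},
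$T^{\rm abs}/N$ converges in probability to a constant that does not depend on $\la$. So for
small $\la$ we have $\mE\partial\to0$ as $N\to\infty$, uniformly in $n<N$.

Passing from $F$ to $\hat F$ changes the cumulant of order $p=1,2,3$ by at most
$CK^{p-3}\tau_F$. The remainder in the second-order Taylor expansion of $\Lambda'_{\hat F}(\la)$
is at most $C\la^3E\hat X^4\le C\la^2E[|X|^3(1\wedge\la|X|)]$. Therefore
\[
\bE\Lambda'_{\hat F_1}(\la)=\mu+\sigma^2\la+\kappa\la^2/2+o(\la^2).
\]
Together with \eqref{growth} and \eqref{dominate}, this gives
\[
\Psi_1^*(\delta+1/\la)=\mu+\sigma^2\la+\la^2\bigl\{\kappa/2+\bE\bar\nu_\omega(\widetilde\Theta)+O(\e)+o(1)\bigr\}.
\]
For $s=\delta+1/\la$ we have $\la=1/s+\delta/s^2+O(s^{-3})$, and \eqref{expansion} follows.
\end{proof}

It remains to evaluate $\bE\bar\nu_\omega(\widetilde\Theta)$. We use the Chacon--Ornstein theorem
with the identification of its limit \cite[Ch.~3]{Krengel}. Let $\cQ$ be a positive contraction
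of $L^1(\Pi)$, where $\Pi$ is $\sigma$-finite. Let $G,g\in L^1(\Pi)$ with $g\ge0$ and
$\sum_l\cQ^lg=\infty$ a.e. Then $\sum_{l<n}\cQ^lG/\sum_{l<n}\cQ^lg$ converges a.e.\ to a finite
limit $\varrho$, and $\Pi(\varrho g)=\Pi(G)$.

\begin{lem}\label{limit}
Let $\la_l\to0$, and let $N_l\to\infty$ so fast that the $o(1)$ terms in Lemma \ref{average} tend
to $0$ for every integer $r$. Suppose $\bE\bar\nu_\omega(\widetilde\Theta)$ does not tend to $0$.
Then the limit \eqref{rho} exists a.s., is a finite constant, and differs from $\delta$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $\bE\bar\nu_\omega(\widetilde\Theta)$ has a nonzero limit. By
\eqref{growth}, the measures $r_\omega^{-1}(1+q^+)^{-2}\bar\nu_\omega(dq)$ have uniformly bounded
mass. So they have a weak-$*$ convergent subsequence in the dual of $L^1(\bP;C[-\infty,\infty])$.
This produces measures $\pi_\omega$ on $[-\infty,\infty)$ that satisfy \eqref{growth}.

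We have $\bE\bar\nu_\omega(G)\to\bE\pi_\omega(G)$ for every $G(\omega,q)$ that is continuous in
$q\in[-\infty,\infty)$ and satisfies
\[
|G(\omega,q)|\le E^\omega[\chi;\bar\zeta\ge q-c],\qquad\mE[\chi(\bar\zeta+r_\omega)]<\infty,
\]
for some constant $c$ and random variable $\chi\ge0$. If $G$ vanishes for large $q$, this is
weak-$*$ convergence. In general, \eqref{growth} bounds the contribution of large $q$ uniformly.

By \eqref{dominate} we may take $G=\widetilde\Theta$. We may also take $G=\psi$ and
$G=Q_\omega\psi$, for $\psi$ continuous on $[-\infty,\infty)$ and vanishing for large $q$, after
multiplying by a bounded function of $\omega$ supported where $r_\omega$ is bounded. Hence
\eqref{almostinv} gives $\pi_{\theta\omega}=\pi_\omega Q_\omega$. In particular $\pi_\omega$ has no
mass at $-\infty$.

The operator $\cQ G(\omega,q)=\int Q_\omega(q,dq')G(\theta\omega,q')$ therefore preserves
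$\Pi=\bP(d\omega)\pi_\omega(dq)$. We have $\widetilde\Theta,g\in L^1(\Pi)$ and
$\Pi(\widetilde\Theta)\ne0$. Let $q_0=q$ and $q_n=(q_{n-1}-X(0,n))^++X(1,n)$. Then
\begin{equation}\label{sums}
\sum_{l<n}\cQ^l\widetilde\Theta=E^\omega f(q_n)-f(q)-\sum_{j=1}^n\sigma_j^2,\qquad
\sum_{l<n}\cQ^lg=E^\omega\varphi(q_n)-\varphi(q).
\end{equation}

We compare $q_n$ with $\Delta_n$, for $\omega$ in a set of full measure. The ergodic theorem gives
Lyapunov's condition, so the central limit theorem applies to
$\sum_{j\le n}(X(1,j)-X(0,j))$. Since
\[
\Delta_n=\max_{1\le m\le n}\Bigl\{\sum_{j=m}^nX(1,j)-\sum_{j=m+1}^nX(0,j)\Bigr\},
\]
this theorem and Doob's inequality give
$c(\omega)\sqrt n\le E^\omega\Delta_n^+\le\|\Delta_n^+\|_2\le C(\omega)\sqrt n$ for large $n$.

The difference $q_n-\Delta_n\ge0$ is nonincreasing and starts at $(q-X(0,1))^+$. It vanishes from
the first $m$ with $q_{m-1}\le X(0,m)$. Such an $m$ exists a.s., because
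$\sum_{j<m}X(1,j)-\sum_{j\le m}X(0,j)$ has lower limit $-\infty$ by the central limit theorem and
the zero--one law. Thus $\|q_n-\Delta_n\|_2\to0$, and
\begin{equation}\label{forget}
E^\omega q_n^+=E^\omega\Delta_n^++o(1),\qquad
E^\omega(q_n^+)^2=E^\omega(\Delta_n^+)^2+o(\sqrt n).
\end{equation}
The same holds for an independent square-integrable initial value. Apply this from time $1$ with
initial value $\Delta_1$. It shows that the existence of a finite limit in \eqref{rho}, and its
value, are invariant under $\theta$.

Now $f(q)=\frac12(q^+)^2-\delta q^++O(1)$ and $\varphi(q)=q^++O(1)$. So the second sum in
\eqref{sums} diverges, and the Chacon--Ornstein theorem applies. By \eqref{forget}, wherever the
ratio of the two sums has a finite limit $\varrho$, the limit \eqref{rho} exists and equals
$\varrho+\delta$. Since $\Pi\ne0$, this happens for a set of $\omega$ of positive probability. By
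ergodicity $\rho$ exists a.s.\ and is constant. Finally
$0\ne\Pi(\widetilde\Theta)=(\rho-\delta)\Pi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose \eqref{rho} did not define a finite constant. Then Lemma \ref{limit} and
\eqref{expansion} would give $\limsup_{s\to\infty}|\mathcal R(s)-\sigma^2\delta|\le C\e$ for every
$\e$. So $\mathcal R(s)\to\sigma^2\delta$ for every $\delta$, which is impossible. Hence $\rho$
exists. The same argument with $\delta=\rho$ gives $\mathcal R(s)\to\sigma^2\rho$. With
$\gamma=\kappa/(2\sigma^2)+\rho$, this says that
\begin{equation}\label{dual}
\Psi_1^*(s)=\mu+\frac{\sigma^2}s+\frac{\sigma^2\gamma+o(1)}{s^2}\qquad\text{as }s\to\infty.
\end{equation}

For $\alpha<1$ we have $\Psi(\alpha,1)\le\Psi_1^*(s)+s\alpha$, with equality at a supergradient
$s=s_\alpha$. The choice $s=\sigma/\sqrt\alpha$ gives the upper bound in the theorem. As
$\alpha\downarrow0$ we have $s_\alpha\to\infty$, since otherwise $\Psi_1^*$ would be eventually
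constant. Comparing $\Psi(\alpha,1)=\mu+(\sigma^2+o(1))/s_\alpha+s_\alpha\alpha$ with the upper bound
shows that $s_\alpha\sqrt\alpha\to\sigma$. The lower bound now follows from \eqref{dual} and
$\sigma^2/s_\alpha+s_\alpha\alpha\ge2\sigma\sqrt\alpha$.
\end{proof}

\subsection{The value of the coefficient}

\begin{prop}\label{ladder}
Suppose all rows have the same nondegenerate law, with a finite third moment. Let $H$ be the
first strict ascending ladder height of the random walk with steps distributed as $X-X'$. Then
$\rho=\mu-EH^2/(2EH)$.
\end{prop}

\begin{proof}
It is classical that $EH^2<\infty$ under a third moment \cite{Doney}. Let $D_n$ be the walk and
$D_n^*=\max_{0\le m\le n}D_m$. Then $\Delta_{n+1}$ has the law of $X'+D_n^*$ with independent
summands. So $\rho=\mu+\lim\,(E(D_n^*)^2-2n\sigma^2)/(2ED_n^*)$.

By symmetry and time reversal, $D^*_n$ has the law of $r_n=D_n^*-D_n$. With $d_m=D_m-D_{m-1}$ we
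have $r_m^2=(r_{m-1}-d_m)^2-(D_m^*-D_{m-1}^*)^2$. Hence
\[
E(D_n^*)^2=2n\sigma^2-E\sum_{m\le n}(D_m^*-D^*_{m-1})^2.
\]
The nonzero increments of $D^*$ are i.i.d.\ copies of $H$. Let $N_n$ be their number up to time
$n$. Wald's identity applies to the first $N_n+1$ of them. For $p=1,2$ and any $L$, the $p$th
moment of the last one is at most $L^p+(EN_n+1)E[H^p;H>L]$. Since $EN_n\to\infty$, it follows
that $E\sum_{m\le n}(D_m^*-D^*_{m-1})^p\sim EN_n\,EH^p$. This gives the formula.
\end{proof}

For Bernoulli$(p)$ weights $H=1$, and the two parts of the coefficient cancel:
\[
\Psi(\alpha,1)=p+2\sqrt{p(1-p)\alpha}+o(\alpha).
\]
For exponential rows, lack of memory gives
$E^\omega\Delta_n^2-E^\omega\Delta_{n-1}^2=2\sigma_n^2$ for $n\ge2$. So $\rho=0$, and the coefficient
is $\bE\mu_0^3/\bE\mu_0^2$. This agrees with the exact formula of \cite{SK}.

\subsection{The third moment cannot be weakened}

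Write $\mathcal D(\alpha)=(\Psi(\alpha,1)-\mu-2\sigma\sqrt\alpha)/\alpha$.

\begin{thm}\label{sharp}
{\rm(a)} Let the environment be ergodic and satisfy \eqref{tails}. If the weights are bounded
above by a constant and $\mE|X(0,0)|^3=\infty$, then $\mathcal D(\alpha)\to-\infty$ as
$\alpha\downarrow0$.

{\rm(b)} Let $G\ge0$ be a measurable function with $G(t)=o(t^3)$ as $t\to\infty$. There is a
homogeneous model with nonnegative weights that satisfies \eqref{tails} and $EG(X)<\infty$, and
for which $\limsup_{\alpha\downarrow0}\mathcal D(\alpha)=\infty$.
\end{thm}

\begin{proof}
(a) Let $b>0$ be an upper bound for the weights. Note that $\sigma>0$. For a bounded law $F$,
Jensen's inequality gives $\Lambda_F'(\la)\le\mu_F+E[(X-\mu_F)(e^{\la(X-\mu_F)}-1)]$. Apply the
upper bound in \eqref{sandwich} to the weights $X\vee(-L)$ and let $L\to\infty$. With
$\la=\sqrt\alpha/\sigma$ and $\bar X=\bar X(0,0)$, dominated convergence gives
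\[
\mathcal D(\alpha)\le b+\frac{\mE\bigl[\bar X(e^{\la\bar X}-1-\la\bar X)\bigr]}{\sigma^2\la^2}.
\]
For $\la\le1$ the integrand divided by $\la^2$ is bounded above, and it tends to $\bar X^3/2$. By
Fatou's lemma the right side tends to $-\infty$.

(b) We first bound $h=EH^2/(2EH)$ for a bounded nondegenerate weight $X\ge0$. Let $\xi=X-X'$. Let
$H'\ge0$ be the size of the weak descending ladder height, and $\mathcal U$ its renewal measure.
Ladder height theory \cite[Chs.~XII, XVIII]{Feller} gives
\[
EH^p=\int E\bigl[((\xi-y)^+)^p\bigr]\,\mathcal U(dy),\qquad EH\cdot EH'=\sigma^2.
\]
By symmetry $H'$ is a mixture of $0$ and $H$, so $EH'^2/EH'=2h$. Lorden's inequality \cite{Lorden}
then reads $\mathcal U[0,y]\le(y+2h)/EH'$. Splitting the formula for $EH^2$ at $\xi=L$ and using
$\xi\le X$, we get
\[
2h\le L+\frac{EX^3}{3\sigma^2}+2h\,\frac{E[X^2;X>L]}{\sigma^2}.
\]
If $E[X^2;X>L]\le\sigma^2/2$, the coefficient $\gamma$ of $\alpha$ therefore satisfies
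\begin{equation}\label{gammalow}
\gamma\ge\frac\kappa{2\sigma^2}-\frac{EX^3}{3\sigma^2}-L.
\end{equation}

We may assume $G(t)\ge t^{5/2}$. Let $X^{(0)}$ be Bernoulli$(1/2)$ and
$X^{(m)}=X^{(m-1)}\vee t_m\chi_m$, where the $\chi_m$ are independent Bernoulli variables with
mean $m/t_m^3$. Let $\gamma_m$ and $\mathcal D_m$ refer to the weight $X^{(m)}$. Put $\alpha_0=1$,
and for $m\ge1$ make two choices in turn.
\begin{itemize}
\item Take $t_m$ so large that $mG(t_m)/t_m^3\le2^{-m}$ and $m/t_m\le2^{-m}\alpha_{m-1}^2$.
\item By Theorem \ref{main}, take $\alpha_m\le\alpha_{m-1}/2$ with
$\mathcal D_m(\alpha_m)\ge\gamma_m-1$.
\end{itemize}
The weight $X=\sup_mX^{(m)}$ is nondegenerate and has $EG(X)<\infty$, so \eqref{tails} holds. Also
$\|X-X^{(m)}\|_2\le\alpha_m$. Since $\Psi$ is monotone in the weights,
$\mathcal D(\alpha_m)\ge\gamma_m-4$. One value of $L$ serves in \eqref{gammalow} for all large $m$,
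and the third central moment of $X^{(m)}$ is $E(X^{(m)})^3+O(1)$. As $E(X^{(m)})^3\ge m$, we
conclude that $\gamma_m\to\infty$.
\end{proof}

Theorems \ref{main} and \ref{sharp}(a) give a necessary and sufficient condition for an
$O(\alpha)$ error when the weights are bounded above. Part (b) only provides examples. We have not
shown that the $O(\alpha)$ bound fails for every nonnegative law with an infinite third moment.

\end{document}
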